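\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title{On a short proof of the quantitative reversal of Alexandrov's
  inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Paouris, Pivovarov and Valettas proved that the normalized intrinsic
  volumes of a symmetric convex body $A$ stay almost constant up to an
  index of order $1/\beta_*(A)$, where $\beta_*(A)$ is the normalized
  Gaussian variance of the support function. We deduce their theorem
  from Steiner's formula and Alexandrov's inequality itself, using
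  Jensen's inequality and one Gaussian integration by parts. No
  concentration or small ball estimate is needed. The argument also
  removes the symmetry assumption and a logarithmic factor, and the
  resulting error term has the optimal order.
\end{abstract}

\section{Introduction}

Let $A\subseteq\R^n$ be a convex body with intrinsic volumes
$V_1(A),\ldots,V_n(A)$, and let $B$ be the Euclidean unit ball. In
terms of the radii $W_{[k]}(A)=(V_k(A)/V_k(B))^{1/k}$, Alexandrov's
classical inequalities \cite[Ch.~7]{Sch} read
\begin{equation}
  \label{eq:Alexandrov}
  W_{[n]}(A)\ls W_{[n-1]}(A)\ls\ldots\ls W_{[1]}(A).
\end{equation}

Several reversals of \eqref{eq:Alexandrov} hold once $A$ is put in a
suitable position. Among them are Ball's reverse isoperimetric
inequality \cite{Ba}, the reverse Urysohn inequality of Figiel,
Tomczak-Jaegermann and Pisier (see \cite{Pis}), and the inequalities
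of Hug and Schneider for zonoids \cite{HS}. Paouris, Pivovarov and
Valettas found a reversal that is valid in every position. It is
governed by the parameter
\[
  \beta_*=\beta_*(A)=\frac{\Var(h_A(g))}{(\E h_A(g))^2},
\]
where $h_A$ is the support function of $A$ and $g$ is a standard
Gaussian vector in $\R^n$. Their main theorem \cite[Theorem~1.1]{PPV}
provides absolute constants $c,C>0$ such that, for symmetric $A$ and
$1\ls k\ls c/\beta_*$,
\begin{equation}
  \label{eq:PPV}
  W_{[1]}(A)\ls
  \left(1+C\sqrt{k\beta_*\log\frac{e}{k\beta_*}}\right)W_{[k]}(A).
\end{equation}
(Both constants are written $c$ in \cite{PPV}, where this letter may
change value between occurrences.) We give a short proof of the
following stronger statement.

\begin{theorem}
  \label{thm:main}
  Let $A$ be a convex body in $\R^n$, not necessarily symmetric, and
  let $k$ be a positive integer with $k\beta_*(A)\ls1/64$. Then
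  $k\ls n$ and
  \begin{equation}
    \label{eq:main}
    W_{[k]}(A)\gr\left(1-4\sqrt{k\beta_*(A)}\right)W_{[1]}(A).
  \end{equation}
\end{theorem}

Since $(1-4t)^{-1}\ls1+8t$ for $0\ls t\ls1/8$, we obtain
$W_{[1]}(A)\ls(1+8\sqrt{k\beta_*})W_{[k]}(A)$. This gives
\eqref{eq:PPV} with $c=1/64$ and $C=8$. It also confirms the belief,
expressed in \cite{PPV}, that symmetry is not essential.

The original proof of \eqref{eq:PPV} bounds the volume of a random
projection of $A$ from below through its inradius. Negative moments of
the inradius are reduced to negative moments of $h_A$ by a refinement
of an argument of Klartag and Vershynin \cite{KV}. These are in turn
controlled by the small deviation and small ball estimates of Paouris
and Valettas \cite{PV}, which rest on Ehrhard's inequality. That route
also yields deviation inequalities for random projections
\cite[Theorem~1.2]{PPV}, which we neither use nor reprove. Recently,
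Mourtada \cite{Mo2} characterized the intrinsic volumes of symmetric
bodies, and the range in which \eqref{eq:Alexandrov} can be reversed,
up to constant factors. As he notes, \eqref{eq:PPV} differs from his
reversal in allowing factors close to $1$.

Our proof estimates a generating function of the intrinsic volumes,
the Wills functional, in two ways. If $W_{[k]}(A)$ is small, then by
\eqref{eq:Alexandrov} so are all later radii, and the generating
function is small. On the other hand, it is large as soon as some
random point of $A$ has small Euclidean norm and nearly maximizes
$\langle g,\cdot\rangle$. When $\beta_*$ is small, we get such a point
by averaging the maximizer over small perturbations of $g$.

The ingredients are known. The Gaussian form of the Wills functional
(Lemma~\ref{lem:Wills}) goes back to Hadwiger \cite{Ha}, Tsirelson
\cite{Ts} and Vitale \cite{Vi}, and our upper estimate adapts a bound
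of McMullen \cite{McM}. Closest in method are the works of Mourtada
\cite{Mo1} and of Pathak and Zhivotovskiy \cite[\S4]{PZ}. They compare
the Wills functional with local Gaussian widths and with its largest
term, up to constant factors, and Jensen's inequality is applied there
as it is here. The norm estimate in Lemma~\ref{lem:point} is the
reverse Poincar\'e inequality for the Ornstein--Uhlenbeck semigroup
\cite[\S4.7]{BGL}. For maximizers, it is Chatterjee's principle that
superconcentration implies chaos \cite{Cha}. Smoothing by this
semigroup was applied to lower deviations of norms by Paouris,
Tikhomirov and Valettas \cite{PTV}. Our contribution is to combine
these facts so as to estimate a single intrinsic volume on the almost
isometric scale.

Section~\ref{sec:notation} fixes a normalization of the intrinsic
volumes, and Section~\ref{sec:tools} proves the two lemmas.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main},
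followed by an example showing that the order $\sqrt{k\beta_*}$ cannot
be improved.

\section{Notation and background}
\label{sec:notation}

Convex bodies are compact and have interior points. We write
$\|\cdot\|_2$ for the Euclidean norm, $|\cdot|$ for volume and
$\omega_i=\pi^{i/2}/\Gamma(1+i/2)$ for the volume of the unit ball of
$\R^i$, so that
\begin{equation}
  \label{eq:omega}
  \omega_i\int_0^\infty t^{i+1}e^{-t^2/2}\,dt=(2\pi)^{i/2},
  \qquad i\gr0.
\end{equation}
The intrinsic volumes are the coefficients in Steiner's formula
\cite[Ch.~4]{Sch},
\begin{equation}
  \label{eq:Steiner}
  |\lambda A+tB|=\sum_{j=0}^n\omega_{n-j}V_j(A)\lambda^jt^{n-j},
  \qquad\lambda,t>0.
\end{equation}
In particular, $V_0=1$ and $V_j(B)=\binom nj\omega_n/\omega_{n-j}$.
The radius $W_{[1]}(A)$ is the average over the unit sphere of
$h_A(y)=\max_{x\in A}\langle x,y\rangle$.

We will work with the dimension-free normalization
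\[
  u_j=u_j(A)=\frac{(j!\,V_j(A))^{1/j}}{\sqrt{2\pi}}
  \quad(1\ls j\ls n),\qquad u_j=0\quad(j>n).
\]
Let $\mu_i$ be the expected length of a standard Gaussian vector in
$\R^i$. Polar coordinates and \eqref{eq:omega} give
$\mu_i=i\omega_i/(\sqrt{2\pi}\,\omega_{i-1})$. Multiplying these
identities, we find
\begin{equation}
  \label{eq:uW}
  u_j=(\mu_n\mu_{n-1}\cdots\mu_{n-j+1})^{1/j}\,W_{[j]}(A),
  \qquad1\ls j\ls n.
\end{equation}
As $\mu_i$ increases with $i$, the geometric mean in \eqref{eq:uW}
decreases with $j$. Together with \eqref{eq:Alexandrov}, this gives
the following well-known facts (cf.\ \cite{Che}, \cite{McM}):
\begin{equation}
  \label{eq:facts}
  \E h_A(g)=u_1\gr u_2\gr\ldots,\qquad
  \frac{W_{[k]}(A)}{W_{[1]}(A)}\gr\frac{u_k}{u_1}\quad(1\ls k\ls n).
\end{equation}

\section{Geometric and probabilistic tools}
\label{sec:tools}

\subsection{The Wills functional}

For $\lambda>0$, set
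\[
  \Phi_A(\lambda)
  =\sum_{j=0}^nV_j(A)\Bigl(\frac{\lambda}{\sqrt{2\pi}}\Bigr)^j
  =1+\sum_{j\gr1}\frac{(\lambda u_j)^j}{j!}.
\]

\begin{lemma}
  \label{lem:Wills}
  For every convex body $A$ in $\R^n$ and every $\lambda>0$,
  \[
    \Phi_A(\lambda)=\E\exp\max_{x\in A}
    \Bigl(\lambda\langle g,x\rangle-\frac{\lambda^2}{2}\|x\|_2^2\Bigr).
  \]
\end{lemma}

\begin{proof}
  Let $d(y)$ be the distance from $y$ to $\lambda A$. Completing the
  square shows that the right-hand side equals
  $(2\pi)^{-n/2}\int_{\R^n}e^{-d(y)^2/2}\,dy$. By Fubini's theorem,
  \eqref{eq:Steiner} and \eqref{eq:omega},
  \[
    \int_{\R^n}e^{-d(y)^2/2}\,dy
    =\int_0^\infty|\lambda A+tB|\,te^{-t^2/2}\,dt
    =\sum_{j=0}^nV_j(A)\lambda^j(2\pi)^{(n-j)/2}.\qedhere
  \]
\end{proof}

\subsection{A near-maximizer of small norm}

\begin{lemma}
  \label{lem:point}
  Let $A$ be a convex body in $\R^n$ and let $0<\rho<1$. There is a
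  random vector $X=X(g)$ with values in $A$ such that
  \[
    \E\langle g,X\rangle=\rho\,\E h_A(g)
    \qquad\text{and}\qquad
    \E\|X\|_2^2\ls\frac{\Var(h_A(g))}{1-\rho^2}.
  \]
\end{lemma}

\begin{proof}
  Write $h=h_A$ and $m=\E h(g)$. The function $h$ is Lipschitz, hence
  differentiable at almost every $y$. For such $y$, if $x\in A$
  maximizes $\langle\cdot,y\rangle$, then $h-\langle x,\cdot\rangle$
  attains its minimum at $y$, so $\nabla h(y)=x$. Thus
  $\nabla h(y)\in A$ and $\langle y,\nabla h(y)\rangle=h(y)$.

  Let $z$ be an independent copy of $g$, let $s=\sqrt{1-\rho^2}$, and
  put
  \[
    Y=\rho g+sz,\qquad X=\E_z\nabla h(Y).
  \]
  Then $Y$ is a standard Gaussian vector, and $X\in A$ by convexity.
  The vectors $g-\rho Y$ and $Y$ are centered, jointly Gaussian and
  uncorrelated, hence independent. Therefore
  \[
    \E\langle g,X\rangle=\E\langle g,\nabla h(Y)\rangle
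    =\rho\,\E\langle Y,\nabla h(Y)\rangle=\rho m.
  \]
  Gaussian integration by parts in $z_i$ gives
  $sX_i=\E_z[z_i(h(Y)-m)]$. Since $z_1,\ldots,z_n$ are orthonormal in
  $L_2$, Bessel's inequality yields
  \[
    s^2\|X\|_2^2\ls\E_z(h(Y)-m)^2.
  \]
  Taking the expectation in $g$ completes the proof.
\end{proof}

\section{The reverse inequality for intrinsic volumes}
\label{sec:proof}

\subsection{Two estimates for the Wills functional}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The statement is invariant under dilations, so assume that
  $u_1=\E h_A(g)=1$. Then $\Var(h_A(g))=\beta_*$, which is positive
  because $h_A$ is continuous and nonconstant. Put
  \[
    \eps=2\sqrt{k\beta_*}\in(0,1/4],\qquad v=1-2\eps,\qquad\lambda=6k.
  \]
  Take $X$ from Lemma~\ref{lem:point} with $\rho=1-\eps$, and note that
  $1-\rho^2\gr3\eps/2$. Choosing $x=X$ in Lemma~\ref{lem:Wills} and
  applying Jensen's inequality, we get
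  \begin{equation}
    \label{eq:lower}
    \log\Phi_A(\lambda)
    \gr\lambda(1-\eps)-\frac{\lambda^2\beta_*}{3\eps}
    =6k-9k\eps.
  \end{equation}

  Suppose that $u_k\ls v$. By \eqref{eq:facts}, we have $u_j^j\ls1$ for
  $j<k$ and $u_j^j\ls v^j$ for $j\gr k$. In both cases
  $u_j^j\ls v^{j-k}$, and hence
  \[
    \Phi_A(\lambda)\ls\sum_{j\gr0}\frac{\lambda^jv^{j-k}}{j!}
    =v^{-k}e^{\lambda v}.
  \]
  The convexity of $\eps\mapsto-\log(1-2\eps)$ on $[0,1/4]$ gives
  $\log(1/v)\ls4\eps\log2<3\eps$. Consequently,
  \[
    \log\Phi_A(\lambda)<3k\eps+6k(1-2\eps)=6k-9k\eps,
  \]
  which contradicts \eqref{eq:lower}. Thus
  $u_k>v=1-4\sqrt{k\beta_*}$. In particular $u_k>0$, so $k\ls n$, and
  \eqref{eq:main} follows from the second part of \eqref{eq:facts}.
\end{proof}

\subsection{Sharpness for products of cross-polytopes}

The proof of Theorem~\ref{thm:main} is complete, and we close by
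examining the order of its error term. Below, $\simeq$ denotes
equivalence up to positive absolute constants.

\begin{proposition}
  There is an absolute constant $c>0$ with the following property. For
  every $k\gr2$ there are symmetric convex bodies $A$, with
  $\beta_*(A)$ arbitrarily small, such that
  \[
    W_{[k]}(A)\ls\left(1-c\sqrt{k\beta_*(A)}\right)W_{[1]}(A).
  \]
\end{proposition}

\begin{proof}
  Fix $k$ and let $N\to\infty$. Let $Q$ be the unit ball of
  $\ell_1^N$, so that $h_Q=\|\cdot\|_\infty$. We use the classical
  estimates $(\E\|g\|_\infty)^2\simeq\log N$ and
  $\Var\|g\|_\infty\simeq1/\log N$ for a standard Gaussian vector in
  $\R^N$ (see \cite{Cha}, \cite[\S1]{PTV}). They give
  $\beta_*(Q)\simeq(\log N)^{-2}$.

  Let $x_\lambda$ attain the maximum in Lemma~\ref{lem:Wills} for $Q$.
  This maximum lies between $\lambda h_Q(g)-\lambda^2/2$ and
  $\lambda h_Q(g)-\lambda^2\|x_\lambda\|_2^2/2$. Almost surely,
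  $\langle g,\cdot\rangle$ has a unique maximizer on $Q$, which is a
  unit vector, and $x_\lambda$ converges to it as $\lambda\to0$.
  Comparing the terms of order $\lambda^2$ in Lemma~\ref{lem:Wills},
  by dominated convergence, we get $u_2(Q)^2=\E[h_Q(g)^2]-1$. Hence,
  for large $N$,
  \[
    \delta:=1-\frac{u_2(Q)}{u_1(Q)}
    =1-\sqrt{1+\beta_*(Q)-u_1(Q)^{-2}}\simeq\frac1{\log N}.
  \]

  Now let $A=Q\times\cdots\times Q\subseteq\R^{n}$, with $k$ factors
  and $n=kN$. By independence, $u_1(A)=ku_1(Q)$ and
  $k\beta_*(A)=\beta_*(Q)\simeq\delta^2$, while Lemma~\ref{lem:Wills}
  gives $\Phi_A=\Phi_Q^k$. Throw $k$ balls independently and uniformly
  into $k$ bins. Let $J_i$ be the number of balls in bin $i$, and let
  $S$ be the number of balls that are not alone in their bin.
  Comparing the coefficients of $\lambda^k$ and using
  \eqref{eq:facts}, we obtain
  \[
    \left(\frac{u_k(A)}{u_1(A)}\right)^k
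    =\E\prod_{i:\,J_i\gr2}\left(\frac{u_{J_i}(Q)}{u_1(Q)}\right)^{J_i}
    \ls\E(1-\delta)^S=1-\delta\,\E S+O_k(\delta^2).
  \]
  Since $\E S=k\bigl(1-(1-1/k)^{k-1}\bigr)\gr k/2$, it follows that
  $u_k(A)/u_1(A)\ls1-\delta/2+O_k(\delta^2)$. Finally,
  $i-1=\mu_{i-1}\mu_i\ls\mu_i^2\ls i$ for $i\gr2$, so \eqref{eq:uW}
  gives
  \[
    \frac{W_{[k]}(A)}{W_{[1]}(A)}
    \ls\sqrt{\frac{N}{N-1}}\;\frac{u_k(A)}{u_1(A)}\ls1-\frac\delta4
  \]
  for all sufficiently large $N$.
\end{proof}

\end{document}
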